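\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\cF{{\cal F}}
\def\LL{\mathbb L}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Detection of a Drifting Brownian Coordinate: \\ A Short Proof of Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par \leftskip=2cm \rightskip=2cm \footnotesize

One of the three coordinates of a Brownian particle has a non-zero
drift, and an observer who pays both for time and for a wrong answer
has to decide which one. Ernst, Peskir and Zhou solved the Bayesian
version of this problem by characterising the optimal stopping
boundaries as the unique solution to a system of nonlinear Fredholm
integral equations. We give a short proof of their theorem. Jensen's
inequality and the discrete-time Bellman equation show that the Bayes
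risk equals the expected total time that the posterior process spends
in the continuation set. The integral equations are this identity read
on the boundary, and their uniqueness holds without any convexity or
symmetry assumption. The proof uses no smooth fit, local time, It\^o
formula or partial differential equation.

\par}

\section{Introduction}

Suppose that a particle performs Brownian motion in three dimensions
and that exactly one of its coordinates carries a drift of known size.
An observer pays one unit per unit of time to watch the particle,
eventually names a coordinate, and pays a fixed penalty if the answer
is wrong. Ernst, Peskir and Zhou \cite{EPZ} found the Bayes rule for
every prior. Their main theorem \cite[Theorem 19]{EPZ} identifies the
optimal stopping boundaries as the unique solution to two coupled
integral equations and expresses the value function through them. Our
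aim is to give a short and self-contained proof of this theorem.

For two hypotheses on the drift of a one-dimensional Brownian motion
the solution is classical (see \cite[Section 21]{PS}). Three
hypotheses in one dimension are treated in \cite{ZS}, independent
drifts in several coordinates in \cite{EW}, and the change-point
analogue of the present problem in \cite{EP}. In discrete time the
Bellman equation and the convexity of the stopping sets for finitely
many hypotheses go back to \cite{ABG}.

The difficult step in \cite{EPZ} is Dynkin's formula for the value
function, where one has to exclude a contribution from the boundary of
the stopping set (see \cite{Ja} for what can go wrong in general). The
route taken there starts from a reformulation in terms of local times
and proves smooth fit and global $C^1$ regularity. It then
approximates the boundaries, applies a change-of-variable formula with
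local time on surfaces, and bounds the local times uniformly. The later
formula of \cite{CD} avoids local times, but it assumes $C^1$
regularity and a monotone boundary. For uniqueness the reader of
\cite{EPZ} is referred to the method originating in \cite{Pe}.

We replace this route by a single observation. If stopping is allowed
only at multiples of $h$, then the expected decrease of the value
function over one step lies between $0$ and $h$. The lower bound is
Jensen's inequality and the upper bound is the Bellman equation. Hence
nothing can accumulate on the boundary as $h \downarrow 0$, and
Dynkin's formula follows by bounded convergence. This formula then
yields the optimal stopping time, the threshold for two hypotheses,
and the integral equations, so that the general theory of optimal
stopping in continuous time is not needed either.

The ingredients have precedents. Our difference quotients are the
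approximate Laplacians of \cite{Me}, their two-sided bound is a
discrete relative of the Lewy--Stampacchia inequality \cite{LS}, and a
limit from discrete exercise dates was used for American options in
\cite{Ki}. Representations of value functions as potentials are
studied in \cite{CS} and \cite{CCMS}. Our uniqueness proof follows the
scheme of \cite{Pe} and \cite[Theorem 2.5]{CCMS}. The latter theorem
does not apply here, since it assumes the representation of the value
function and requires the gain function to be the potential of a
continuous function.

\section{Outline of the paper}

Section 3 formulates the problem for the posterior probability
process, and Section 4 translates it into the coordinates of
\cite{EPZ}. In Section 5 we prove the occupation time formula, which
is the main step. In Section 6 we describe the stopping set by two
functions $b_0$ and $b_1$. In Section 7 we prove uniqueness and obtain
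the main theorem (Theorem 5). Its statement corrects a slip in the
kernel printed in \cite{EPZ}, as explained there.

The proof of the main theorem ends with Section 7. The last two
sections give short proofs of the other principal results of
\cite{EPZ}: unique solvability of the free-boundary problem
(Section 8) and non-monotonicity of the boundaries (Section 9). All
numbers quoted from \cite{EPZ} refer to its arXiv version.

\section{Formulation of the problem}

In this section we set up the problem and collect the elementary facts
on which the proof rests.

\medskip

1.\ Fix $\mu \ne 0$ and $c>0$. Let $S$ be the simplex of probability
vectors $\pi=(\pi_0,\pi_1,\pi_2)$, with vertices $e_0,e_1,e_2$ and
interior $S^\circ$. The observed process is
$X_t^i = \mu\, I(\theta=i)\, t + B_t^i$ for $i=0,1,2$, where $B$ is a
standard Brownian motion in $\mathbb R^3$ independent of $\theta$.
Under $\PP_i$ we have $\theta=i$, and
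$\PP_\pi = \sum_i \pi_i \PP_i$. A decision rule $(\tau,d)$ consists of
a stopping time $\tau$ of $X$ and an $\cF_\tau^X$-measurable random
variable $d$ with values in $\{0,1,2\}$. The problem is to find
\begin{equation} \label{risk}
V(\pi) = \inf_{(\tau,d)} \EE_\pi \big[ \tau + c\, I(d \ne \theta) \big]
\end{equation}
and a rule attaining the infimum. Clearly $V$ is invariant under
permutations of the coordinates.

\medskip

2.\ By Bayes' formula the posterior probability process $\varPi$ is
given by
\begin{equation} \label{post}
\varPi_t^i = \PP_\pi(\theta=i \,|\, \cF_t^X)
= \frac{\pi_i\, e^{\mu X_t^i}}{\sum_j \pi_j\, e^{\mu X_t^j}}\, .
\end{equation}
We use four standard facts, each inherited from Brownian motion
through \eqref{post}.
\begin{itemize}
\item[(a)] $\varPi$ is a bounded continuous martingale and a
time-homogeneous strong Markov process relative to $(\cF_t^X)$. Since
$X_t/t \to \mu e_\theta$, we have
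$\varPi_t \to \varPi_\infty := e_\theta$ almost surely.
\item[(b)] $\varPi$ stays in the open face of $S$ in which it starts
(that is, $S^\circ$, an open edge, or a vertex). Unless this face is a
vertex, $\varPi_t$ has a density on it for $t>0$.
\item[(c)] $\PP_\pi(|\varPi_t-\pi|>\eps) = o(t)$ as $t \downarrow 0$
for every $\eps>0$.
\item[(d)] Given a continuous path $[0,1] \to S^\circ$ starting at
$\pi$ and $\eps>0$, the process $\varPi$ stays within $\eps$ of this
path on $[0,1]$ with positive $\PP_\pi$-probability.
\end{itemize}
For a Borel set $A \subseteq S$ define the expected occupation time
\begin{equation} \label{occ}
U_A(\pi) = \EE_\pi \int_0^\infty I(\varPi_t \in A)\, dt
\;\in\; [0,\infty]\, .
\end{equation}
For every stopping time $\sigma$ the strong Markov property gives
\begin{equation} \label{sm}
U_A(\pi) = \EE_\pi \Big[ \int_0^\sigma I(\varPi_t \in A)\, dt
+ U_A(\varPi_\sigma)\, I(\sigma<\infty) \Big]\, .
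\end{equation}

\medskip

3.\ Set $M_i(\pi) = c\,(1-\pi_i)$ and
$M = M_0 \wedge M_1 \wedge M_2$. Conditioning on $\cF_\tau^X$ shows
that the best decision at time $\tau$ is an index of the largest
coordinate of $\varPi_\tau$, so that
\begin{equation} \label{osp}
V(\pi) = \inf_\tau \EE_\pi \big[ \tau + M(\varPi_\tau) \big]\, .
\end{equation}
In particular $0 \le V \le M$. Replacing $\tau$ by $\tau \wedge n$ and
letting $n \to \infty$, we see that bounded stopping times suffice in
\eqref{osp}, and hence in \eqref{risk}. Define
\begin{equation}
D_i = \{V=M_i\}\, , \qquad D = D_0 \cup D_1 \cup D_2\, , \qquad
C = S \setminus D = \{V<M\}\, .
\end{equation}
Let $T$ be the set of ties, that is, of those $\pi \in S$ whose
largest coordinate is attained at least twice.

\bigskip

\textbf{Lemma 1.} \emph{The function $V$ is concave and continuous on
$S$. Each $D_i$ is closed and convex and contains $e_i$. Moreover
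$T \subseteq C$.}

\medskip

\textbf{Proof.} The risk of a rule with bounded $\tau$ is a linear
function of $\pi$ with finite non-negative coefficients. As an infimum
of such functions, $V$ is concave and upper semicontinuous, and
$V(\pi') \ge \lambda V(\pi)$ whenever $\lambda>0$ and
$\pi' \ge \lambda \pi$ coordinatewise. The last inequality gives lower
semicontinuity. Hence $D_i = \{V-M_i \ge 0\}$ is closed and convex,
and it contains $e_i$ since $M_i(e_i)=0$.

Let $\pi_i=\pi_j$ be the largest coordinate of $\pi$, where $i \ne j$.
Observe until time $t$, and choose $i$ if $\mu X_t^i > \mu X_t^j$ and
$j$ otherwise. With $N$ denoting the standard normal distribution
function, this rule has risk
$t + c\,\big(1-2\pi_i N(|\mu|\sqrt{t/2}\,)\big)$. For small $t>0$ this
is less than $c\,(1-\pi_i)=M(\pi)$. \hfill $\square$

\section{Measure change}

In this section we pass to the coordinates in which the theorem of
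\cite{EPZ} is stated.

\medskip

1.\ For $\varphi=(\varphi_1,\varphi_2) \in [0,\infty)^2$ set
$H(\varphi) = 1+\varphi_1+\varphi_2$ and
$\pi = (1,\varphi_1,\varphi_2)/H(\varphi)$. This identifies the
quadrant with $\{\pi \in S \,|\, \pi_0>0\}$, and we use the same
letter for a subset of $S$ and for its trace on the quadrant. For a
function $f$ on $S$ we write $\hat f(\varphi) = H(\varphi) f(\pi)$.
These perspective transformations preserve convexity of sets and
concavity of functions. We have
\begin{equation}
\hat M_0 = c\,(\varphi_1+\varphi_2)\, , \qquad
\hat M_1 = c\,(1+\varphi_2)\, , \qquad
\hat M_2 = c\,(1+\varphi_1)\, .
\end{equation}
The process $\varPi$ becomes $\varPhi=(\varPhi^1,\varPhi^2)$, where
$\varPhi_t^i = \varphi_i\, e^{\mu(X_t^i-X_t^0)}$.

\medskip

2.\ On $\cF_\tau^X \cap \{\tau<\infty\}$ we have
$d\PP_\pi/d\PP_0 = H(\varPhi_\tau)/H(\varphi)$. Writing
$\tau = \int_0^\infty I(t<\tau)\, dt$ and using Fubini's theorem, we
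see that $H(\varphi)$ times the expectation in \eqref{osp} equals the
expectation in
\begin{equation} \label{hat}
\hat V(\varphi) = \inf_\tau \EE_0 \Big[ \int_0^\tau H(\varPhi_t)\, dt
+ \hat M(\varPhi_\tau) \Big]
\end{equation}
for every $\tau$. Thus \eqref{osp} and \eqref{hat}, which is problem
(4.18) of \cite{EPZ}, have the same optimal stopping times. In the
same way
\begin{equation} \label{hatocc}
\hat U_A(\varphi) = \EE_0 \int_0^\infty H(\varPhi_t)\,
I(\varPhi_t \in A)\, dt\, .
\end{equation}
Under $\PP_0$ the variables $\mu(X_t^i-X_t^0)$ for $i=1,2$ are jointly
Gaussian with means $-\mu^2t$, variances $2\mu^2t$ and covariance
$\mu^2t$. For $\varphi \in (0,\infty)^2$ the density of $\varPhi_t$ is
therefore
\begin{equation} \label{dens}
p(t;\varphi;\psi_1,\psi_2) =
\frac{1}{2\pi\sqrt3\, \mu^2 t\, \psi_1\psi_2}
\exp\Big[ -\frac13 \Big( \mu^2 t + u + v
+ \frac{u^2-uv+v^2}{\mu^2 t} \Big) \Big]
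\end{equation}
where $u=\log(\psi_1/\varphi_1)$ and $v=\log(\psi_2/\varphi_2)$.

\section{Occupation time formula}

In this section we show that the Bayes risk is the expected total time
spent in $C$ by the posterior process when it is never stopped.

\bigskip

\textbf{Proposition 2.} \emph{For every $\pi \in S$ we have
\begin{equation} \label{main}
V(\pi) = U_C(\pi) = \EE_\pi \int_0^\infty I(\varPi_t \in C)\, dt\, .
\end{equation}
The stopping time $\tau_D = \inf\{t \ge 0 \,|\, \varPi_t \in D\}$ has
finite mean and is optimal in \eqref{osp}.}

\medskip

\textbf{Proof.} 1.\ Write $Q_t f(\pi) = \EE_\pi f(\varPi_t)$. For
$h>0$ let $V_h$ be the infimum in \eqref{risk}, or equivalently in
\eqref{osp}, over bounded stopping times with values in
$\{0,h,2h,\dots\}$. As in Lemma 1, the function $V_h$ is concave and
continuous. We have
\begin{equation} \label{bell}
V \le V_h \le V+h \qquad \text{and} \qquad
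V_h = M \wedge (h + Q_h V_h)\, .
\end{equation}
Indeed, rounding $\tau$ up to a multiple of $h$ while keeping the
decision costs at most $h$. The second relation is the Bellman
equation for the Markov chain $(\varPi_{nh})_{n \ge 0}$, obtained as
the decreasing limit of backward induction over finite horizons. Set
\begin{equation}
f_h = \frac{V_h - Q_h V_h}{h}\, .
\end{equation}
Then $f_h \le 1$ by the Bellman equation, and $f_h \ge 0$ by Jensen's
inequality since $\EE_\pi \varPi_h = \pi$.

\medskip

2.\ If $\pi \in C$ and $h < M(\pi)-V(\pi)$, then \eqref{bell} gives
first $V_h(\pi)<M(\pi)$ and then $f_h(\pi)=1$. If $\pi$ is an interior
point of $D_i$ relative to the open face containing $\pi$, then
$V \le V_h \le M_i$ and $Q_h M_i = M_i$ give
\begin{equation}
h f_h(\pi) \le M_i(\pi) - Q_h V(\pi)
= \EE_\pi (M_i-V)(\varPi_h)
\le c\, \PP_\pi(\varPi_h \notin D_i) = o(h)
\end{equation}
by (b) and (c). The remaining points of each face lie on the relative
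boundaries of three convex sets, and so form a null set of that face.
By (b) it follows that $f_h(\varPi_s) \to I(\varPi_s \in C)$ almost
surely as $h \downarrow 0$, for every $s>0$ and every starting point.

\medskip

3.\ The semigroup property gives
\begin{equation}
\int_0^t Q_s f_h\, ds = \frac1h \int_0^h Q_s V_h\, ds
- \frac1h \int_t^{t+h} Q_s V_h\, ds\, .
\end{equation}
Let $h \downarrow 0$. On the left we use bounded convergence. On the
right we use $|V_h-V| \le h$ and the continuity of
$s \mapsto Q_s V(\pi)$. This yields
\begin{equation} \label{dynkin}
\EE_\pi \int_0^t I(\varPi_s \in C)\, ds = V(\pi) - Q_t V(\pi)\, .
\end{equation}
By (a) we have $Q_t V(\pi) \to \EE_\pi V(e_\theta) = 0$ as
$t \to \infty$, and \eqref{main} follows.

\medskip

4.\ Taking $A=C$ and $\sigma=\tau_D$ in \eqref{sm}, and using that
$V=M$ on the closed set $D$, we get
$V(\pi) = \EE_\pi[\tau_D + M(\varPi_{\tau_D})\, I(\tau_D<\infty)]$.
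Thus $\EE_\pi \tau_D \le c$ and $\tau_D$ is optimal. \hfill $\square$

\section{Properties of the optimal stopping boundaries}

In this section we describe $C$ by two functions from the class used
in \cite[(11.5)--(11.6)]{EPZ}.

\medskip

Let $\beta>1$ be the unique solution to
\begin{equation} \label{beta}
\beta - 1/\beta + 2\log\beta = c\mu^2.
\end{equation}
We call a pair $a=(a_0,a_1)$ \emph{admissible} if it has the following
two properties.
\begin{itemize}
\item[(i)] For some $\delta \in (0,1)$ the function $a_0$ is concave
and continuous on $[0,\delta]$, with $a_0(0)=1/\beta$,
$a_0(\delta)=\delta$, and $x<a_0(x)<1$ for $x \in (0,\delta)$.
\item[(ii)] The function $a_1$ is convex and continuous on
$[0,\infty)$, with $a_1(0)=\beta$ and $a_1(x) > 1 \vee x$ for
$x \ge 0$.
\end{itemize}
We set $a_0=0$ on $(\delta,\infty)$ and define
\begin{equation} \label{Ca}
C_a = \{\, \varphi \in [0,\infty)^2 \;|\;
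a_0(\varphi_1 \wedge \varphi_2) < \varphi_1 \vee \varphi_2
< a_1(\varphi_1 \wedge \varphi_2) \,\}\, .
\end{equation}
This set is symmetric and open in the quadrant. It contains the ties,
which are the points with $\varphi_1 \vee \varphi_2=1$ or
$\varphi_1=\varphi_2 \ge 1$. Its boundary consists of the graphs of
$a_0|_{[0,\delta]}$ and $a_1$ and their mirror images in the diagonal.
In particular $C_a \cap (0,\infty)^2$ determines $a$.

\bigskip

\textbf{Proposition 3.} \emph{Each $D_i$ is a neighbourhood of $e_i$
in $S$. There is an admissible pair $b=(b_0,b_1)$ such that $C=C_b$ in
the quadrant.}

\medskip

\textbf{Proof.} 1.\ Consider the edge $\pi_2=0$, which $D_2$ does not
meet. By Lemma 1 and symmetry, $C$ meets this edge in an interval
$1/r<\varphi_1<r$ with $1<r \le \infty$. The case $r=\infty$ would
make $U_C$ infinite there, contrary to \eqref{main}. Under $\PP_0$ the
process $\log \varPhi^1$ is a Brownian motion with drift $-\mu^2$, so
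its expected occupation density equals $1/\mu^2$ at every level below
its starting point. Hence \eqref{main} and \eqref{hatocc} give
\begin{equation}
c = \hat V(r,0) = \frac{1}{\mu^2} \int_{-\log r}^{\log r} (1+e^y)\, dy
= \frac{r-1/r+2\log r}{\mu^2}
\end{equation}
so that $r=\beta$. By symmetry the convex set $D_i$ contains $e_i$ and
both points $(\beta e_i+e_j)/(\beta+1)$ with $j \ne i$. This proves
the first claim.

\medskip

2.\ The convex cone generated by $D_2$ thus contains $e_2$,
$e_0+\beta e_2$ and $e_1+\beta e_2$. In the quadrant, $D_2$ is
therefore the epigraph of a convex function $b_1$ with
$b_1(x) \le \beta(1+x)$, and $b_1(0)=\beta$ by step 1. Since $D_2$ is
closed, $b_1$ is continuous at $0$ as well. Since $M=M_2$ on $D_2$ and
$D_2$ contains no ties, $b_1(x) > 1 \vee x$. The set $D_1$ is the
mirror image of $D_2$.

\medskip

3.\ Likewise $D_0$ is a compact, convex and symmetric subset of
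$[0,1)^2$ that meets each axis in $[0,1/\beta]$. Let $(\gamma,\gamma)$
be its last point on the diagonal. Averaging a point with its mirror
image shows that $\varphi_1+\varphi_2 \le 2\gamma$ on $D_0$, and in
particular $0<\gamma<1$. Set
$b_0(x) = \max\{y \,|\, (x,y) \in D_0\}$ for $x \in [0,\gamma]$. This
function is concave and continuous with $b_0(0)=1/\beta$ and
$b_0(\gamma)=\gamma$, so that $x<b_0(x)<1$ for $x<\gamma$. The part of
$D_0$ on and above the diagonal is
$\{(x,y) \,|\, 0 \le x \le \gamma,\ x \le y \le b_0(x)\}$. Hence $b$
is admissible and $C=C_b$. \hfill $\square$

\section{Nonlinear integral equations}

In this section we prove the main theorem.

\medskip

1.\ Proposition 2 shows that $U_C=M$ on the boundary of $C$. We first
show that this property determines $C$ in a class much larger than
that of the sets \eqref{Ca}.

\bigskip

\textbf{Proposition 4.} \emph{Let $A$ be an open proper subset of
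$S^\circ$ containing $T \cap S^\circ$, and let $\partial A$ be its
boundary in $S^\circ$. If $U_A=M$ on $\partial A$, then
$A = C \cap S^\circ$.}

\medskip

\textbf{Proof.} All starting points below lie in $S^\circ$, so that
$\varPi$ stays in $S^\circ$.

\medskip

1.\ \emph{We have $U_A=M$ on $S^\circ \setminus A$.} Let
$\pi \notin A$, let $\pi_i$ be its largest coordinate, and let
$\sigma$ be the first entry time into $\partial A$. Up to time
$\sigma$ the path avoids $A$ and hence $T$, so its $i$-th coordinate
remains the largest. Thus $M(\varPi_\sigma)=M_i(\varPi_\sigma)$. This
also holds on $\{\sigma=\infty\}$, where $\varPi_\infty=e_i$ and both
sides vanish. By \eqref{sm} and optional sampling,
\begin{equation}
U_A(\pi) = \EE_\pi \big[ M(\varPi_\sigma)\, I(\sigma<\infty) \big]
= \EE_\pi M_i(\varPi_\sigma) = M_i(\pi) = M(\pi)\, .
\end{equation}

2.\ \emph{We have $U_A \ge V$ on $S^\circ$.} If $\sigma$ is the first
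exit time from $A$, then \eqref{sm} and step 1 give
$U_A(\pi) = \EE_\pi[\sigma+M(\varPi_\sigma)] \ge V(\pi)$.

\medskip

3.\ \emph{We have $A \subseteq C$.} Let $O_i \subseteq S^\circ$ be the
interior of $D_i$. By (a) and Proposition 3, on the event
$\{\theta=i\}$ the process eventually stays in $O_i$. If $A$ contained
$O_i$, then $U_A$ would be infinite throughout $S^\circ$, contrary to
step 1. We can therefore choose $\pi \in O_i \setminus A$, and then
$U_A(\pi)=M(\pi)=V(\pi)$. Let $\sigma$ be the first exit time from
$O_i$. Subtracting \eqref{sm} for $U_C=V$ from \eqref{sm} for $U_A$,
we get
\begin{equation}
0 = \EE_\pi \int_0^\sigma I(\varPi_t \in A)\, dt
+ \EE_\pi \big[ (U_A-V)(\varPi_\sigma)\, I(\sigma<\infty) \big]\, .
\end{equation}
The second term is non-negative by step 2, so the first vanishes. If
the open set $A$ contained a point of the convex set $O_i$, then (d)
applied to the segment from $\pi$ to that point would make the first
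term positive. Hence $A$ misses $O_i$, and therefore also its closure
$D_i$.

\medskip

4.\ Step 3 gives $U_A \le U_C = V$. By step 1 this means that
$M \le V$ on $S^\circ \setminus A$. Thus $C \cap S^\circ \subseteq A$
as well. \hfill $\square$

\bigskip

2.\ For an admissible pair $a$ write $J_a = \hat U_{C_a}$. Splitting
$C_a$ along the diagonal in \eqref{hatocc}, we find for
$\varphi \in (0,\infty)^2$ that
\begin{equation} \label{J}
J_a(\varphi) = \int_0^\infty\!\! \int_0^\infty\!\!
\int_{a_0(\psi_1) \vee \psi_1}^{a_1(\psi_1)}\!\! H(\psi)
\big[ p(t;\varphi;\psi_1,\psi_2) + p(t;\varphi;\psi_2,\psi_1) \big]
\, d\psi_2\, d\psi_1\, dt
\end{equation}
with $p$ from \eqref{dens}. On the axes $\varPhi_t$ has no planar
density, and there \eqref{J} is to be read as the expectation
\eqref{hatocc}.

In \cite[(12.3)--(12.6)]{EPZ} the bracket in \eqref{J} is shortened to
$2p(t;\varphi;\psi_1,\psi_2)$ by an appeal to symmetry. That symmetry
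requires $\varphi_1=\varphi_2$. The shortened integral counts only the
time spent above the diagonal, so it cannot equal $\hat V$ everywhere:
apply \eqref{sm} to the exit time from a small disc in $C$ below the
diagonal. We therefore keep both terms, as in the first equality of
\cite[(12.3)]{EPZ}.

\bigskip

\textbf{Theorem 5 (Existence and uniqueness).} \emph{The pair
$b=(b_0,b_1)$ of optimal stopping boundaries is the unique admissible
pair $a$ that solves the system
\begin{align}
c\,\big(x+a_0(x)\big) &= J_a\big(x,a_0(x)\big)
&& \text{for } x \in [0,\delta]\, , \label{eq0} \\
c\,(1+x) &= J_a\big(x,a_1(x)\big)
&& \text{for } x \in [0,\infty)\, . \label{eq1}
\end{align}
The value function of \eqref{hat} is $\hat V = J_b$ on $[0,\infty)^2$,
and the stopping time
\begin{equation} \label{taub}
\tau_b = \inf \big\{\, t \ge 0 \;\big|\;
\varPhi_t^1 \vee \varPhi_t^2 \le b_0(\varPhi_t^1 \wedge \varPhi_t^2)
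\;\text{ or }\;
\varPhi_t^1 \vee \varPhi_t^2 \ge b_1(\varPhi_t^1 \wedge \varPhi_t^2)
\,\big\}
\end{equation}
is optimal in \eqref{hat} for every starting point in $[0,\infty)^2$.}

\medskip

\textbf{Proof.} (I) \emph{Existence.} By Propositions 2 and 3 the pair
$b$ is admissible, $\hat V = \hat U_C = J_b$, and $\tau_b=\tau_D$ is
optimal. Since $\hat V=\hat M_0$ at $(x,b_0(x))$ for
$x \in [0,\gamma]$ and $\hat V=\hat M_2$ at $(x,b_1(x))$ for
$x \ge 0$, the pair $b$ solves \eqref{eq0}--\eqref{eq1}.

\medskip

(II) \emph{Uniqueness.} Let $a$ be an admissible solution and set
$A = C_a \cap (0,\infty)^2$. The equations state that
$\hat U_A = \hat M$ on the graphs of $a_0$ and $a_1$ in
$(0,\infty)^2$. Both functions are symmetric in
$(\varphi_1,\varphi_2)$, so they agree on all of $\partial A$.
Proposition 4 gives $A = C_b \cap (0,\infty)^2$, and hence $a=b$.
\hfill $\square$

\bigskip

Since $\tau_b$ is a stopping time of $\varPhi$, it makes no difference
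whether the infimum in \eqref{hat} is taken over stopping times of $X$
or of $\varPhi$. In returning to the initial problem we may assume
that $\pi_0>0$, after relabelling the coordinates if necessary.

\bigskip

\textbf{Corollary 6.} \emph{The Bayes risk \eqref{risk} equals
$\pi_0\, J_b(\pi_1/\pi_0,\pi_2/\pi_0)$. It is attained by stopping at
the time \eqref{taub}, with
$\varPhi_t^i = (\pi_i/\pi_0)\, e^{\mu(X_t^i-X_t^0)}$, and choosing
$d=0,1,2$ according as $1$, $\varPhi^1$ or $\varPhi^2$ is the largest
at that time.}

\medskip

\textbf{Proof.} Combine Theorem 5 with $V = \pi_0 \hat V$ and with the
best decision described before \eqref{osp}. \hfill $\square$

\section{Free-boundary problem}

In this section we deduce smooth fit from the occupation time formula
and give a direct proof of \cite[Theorem 18]{EPZ}. All derivatives are
taken in the open quadrant.

\medskip

The generator of $\varPhi$ under $\PP_0$ is
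$\LL = \mu^2(\varphi_1^2\, \partial_{11}
+ \varphi_1\varphi_2\, \partial_{12} + \varphi_2^2\, \partial_{22})$.
Let $\cal C$ be the class of pairs $(F,a)$ where $a$ is admissible and
$F$ is concave and continuous on $[0,\infty)^2$, of class $C^1$ on
$(0,\infty)^2$, and of class $C^2$ on $C_a \cap (0,\infty)^2$. The
free-boundary problem reads
\begin{equation} \label{fbp}
\LL F = -H \;\text{ on } C_a\, , \qquad
F = \hat M \;\text{ off } C_a\, , \qquad
\nabla F = \nabla \hat M \;\text{ on } \partial C_a\, .
\end{equation}
We use classical interior regularity for second-order elliptic
equations with constant coefficients: a distributional solution is
$C^1$ where the right-hand side is locally bounded, and $C^\infty$
where the right-hand side is $C^\infty$.

\bigskip

\textbf{Theorem 7.} \emph{The pair $(\hat V,b)$ is the unique solution
to \eqref{fbp} in the class $\cal C$.}

\medskip

\textbf{Proof.} (I) \emph{Existence.} Under the measure change,
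\eqref{dynkin} becomes
\begin{equation}
\hat V(\varphi) - \EE_0 \hat V(\varPhi_t)
= \int_0^t \EE_0 \big[ H(\varPhi_s)\, I(\varPhi_s \in C) \big]\, ds\, .
\end{equation}
In logarithmic coordinates $\varPhi$ is a non-degenerate Brownian
motion with drift, $\LL$ is elliptic with constant coefficients, and
$\hat V$ and $H$ grow at most exponentially. Integrating against a
test function, dividing by $t$ and letting $t \downarrow 0$, we get
$\LL \hat V = -H I_C$ in the sense of distributions. Hence $\hat V$ is
$C^1$ on $(0,\infty)^2$ and smooth in $C$. At a point of $\partial C$
the function $\hat M-\hat V$ is differentiable, because the point is
not a tie, and has a minimum. This gives smooth fit. The other
requirements follow from Lemma 1 and Proposition 3.

\medskip

(II) \emph{Uniqueness.} Let $(F,a)$ be a solution. The concave
function $F$ agrees with each affine function $\hat M_i$ on an open
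set, so $F \le \hat M$. It vanishes at the origin and equals $c$ far
out on both axes, so $F \ge 0$ by concavity. Being concave and
non-negative, it is non-decreasing in each variable. The same holds
for any other solution $(G,a')$.

Let $g(x)=(x-1)\log x$. Then $g \ge 0$ and $x^2g''(x)=1+x$. Moreover
$g'>0$ on $(1,\infty)$, and $g(x)-xg'(x) = 1-x-\log x \ge 0$ on
$(0,1]$. For $\eps>0$ set
\begin{equation}
w = F - (1+2\mu^2\eps)\, G - \eps \big( g(\varphi_1)+g(\varphi_2) \big)\, .
\end{equation}
This function tends to $-\infty$ at the axes and at infinity, so it
attains its maximum at some $z \in (0,\infty)^2$, where
$\nabla w(z)=0$ and, if $w$ is $C^2$ near $z$, also $\LL w(z) \le 0$.

Suppose that $w(z)>0$. Then $G(z)<F(z) \le \hat M(z)$, so
$z \in C_{a'}$. If also $z \in C_a$, then
$\LL w(z) = \eps\mu^2(z_1+z_2)>0$, which is impossible. Thus
$z \notin C_a$, and $F$ touches some $\hat M_i$ from below at $z$, so
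that $\nabla F(z) = \nabla \hat M_i$. If $i \in \{1,2\}$, then $z_i>1$
and $\partial_i F(z)=0$, which gives $\partial_i w(z)<0$ and is again
impossible. If $i=0$, then $z \in (0,1)^2$ and
$F(z) - z \cdot \nabla F(z) = 0$, while
$G(z) - z \cdot \nabla G(z) \ge G(0) = 0$ by concavity. Hence
$w(z) = w(z) - z \cdot \nabla w(z) \le 0$, a contradiction.

Therefore $w \le 0$, and letting $\eps \downarrow 0$ gives $F \le G$.
Exchanging the roles of the two solutions we get $F=G$. Finally,
$\LL F$ is non-zero on $C_a$ and vanishes on the interior of its
complement, which is dense in that complement. Hence $F$ determines
$C_a \cap (0,\infty)^2$, and $a=a'$. \hfill $\square$

\section{Non-monotonicity of the optimal stopping boundaries}

In this section we recover \cite[Propositions 16 and 17]{EPZ}. The
idea of splitting the problem into two one-dimensional problems is
taken from there, but a pointwise inequality replaces the local times.
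Flat pieces of the boundary are excluded by concavity alone, in place
of the maximum principle and Hopf's lemma.

\medskip

We use one fact on boundary regularity \cite[Lemma 6.18]{GT}. Suppose
that a function is continuous on a closed rectangle, is $C^2$ inside,
and solves there a uniformly elliptic equation whose coefficients and
right-hand side are smooth on the closed rectangle. If it vanishes on
an open side, then it is $C^2$ up to that side.

\bigskip

\textbf{Proposition 8.} \emph{The function $b_1$ is not constant on
any interval, and $b_1(x)<\beta=b_1(0)$ for
$0<x<\kappa:=e^{-1-c\mu^2}$. Hence $b_1$ is first strictly decreasing
and then strictly increasing.}

\medskip

\textbf{Proof.} 1.\ Start $\varPhi$ at $(x,\beta)$ with
$0<x \le \kappa$, and let $\tau$ be a bounded stopping time. Since
$\hat M(\varphi) \ge c\,(1 \wedge \varphi_1) + c\,(1 \wedge \varphi_2)$,
the expectation in \eqref{hat} is at least
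\begin{equation} \label{split}
\EE_0 \Big[ \int_0^\tau (1+\varPhi_t^2)\, dt
+ c\,(1 \wedge \varPhi_\tau^2) \Big]
+ \EE_0 \Big[ \int_0^\tau \varPhi_t^1\, dt
+ c\,(1 \wedge \varPhi_\tau^1) \Big]\, .
\end{equation}
The first term is at least $\hat V(0,\beta)=c$. For the second, set
$k(y) = y\log(y/x)-y+x$. Then $k \ge 0$, and $k(y) \ge c\mu^2 y$ for
$y \ge 1$ by the choice of $\kappa$. It\^o's formula gives
\begin{equation}
\EE_0 \int_0^\tau \varPhi_t^1\, dt
= \mu^{-2}\, \EE_0\, k(\varPhi_\tau^1)
\ge c\, \EE_0 (\varPhi_\tau^1-1)^+ .
\end{equation}
So the second term in \eqref{split} is at least
$c\, \EE_0 \varPhi_\tau^1 = cx$. Thus
$\hat V(x,\beta) \ge c\,(1+x) = \hat M_2(x,\beta)$, which shows that
$b_1 \le \beta$ on $[0,\kappa]$.

\medskip

2.\ Suppose that $b_1$ equals a constant $\ell$ on $[x_1,x_2]$, where
$0<x_1<x_2$. The convex function $w = \hat M_2-\hat V$ solves
$\LL w = H$ in a thin rectangle below the segment
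$(x_1,x_2) \times \{\ell\}$ and vanishes on that segment. It is
therefore $C^2$ up to the segment. There $\nabla w=0$ by Theorem 7, so
that $\partial_{11}w = \partial_{12}w = 0$ and
$\partial_{22}w = H/(\mu\ell)^2$. By Taylor's formula,
\begin{equation}
\lim_{\eps \downarrow 0} \frac{w(x,\ell-\eps y)}{\eps^2}
= \frac{(1+\ell+x)\, y^2}{2\mu^2\ell^2}
\end{equation}
for $x_1<x<x_2$ and $y>0$. The left-hand side is a limit of convex
functions of $(x,y)$. However, the Hessian of $(1+\ell+x)\,y^2$ has
determinant $-4y^2<0$, a contradiction.

\medskip

3.\ If $b_1(x)=\beta$ for some $x \in (0,\kappa)$, then by step 1 the
convex function $b_1$ has an interior maximum on $[0,\kappa]$ and is
constant there, contrary to step 2. The last claim follows from
convexity, step 2, and $b_1(x)>x$. \hfill $\square$

\bigskip

The boundary of $D_1$ is the mirror image of the graph of $b_1$.
Exchanging the hypotheses $0$ and $2$ sends $(x,b_1(x))$ to the point
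$(x/b_1(x),1/b_1(x))$ of $D_0$. Hence the boundary of $D_0$, which
runs from $(0,1/\beta)$ to $(1/\beta,0)$, rises above the level
$1/\beta$ on the way and is not monotone either.

\end{document}
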